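\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theon}{Theorem}
\renewcommand{\thetheon}{\Alph{theon}}
\newtheorem*{defiu}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\setlist[enumerate]{nosep,label=\normalfont(\roman*)}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\bPic{{\bf Pic}}
\def\Hom{{\rm Hom}}
\def\Nm{{\rm Nm}}
\def\inv{{\rm inv}}
\def\fil{{\rm fil}}
\def\rsw{{\rm rsw}}
\def\H{{\rm H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\U{{\mathscr U}}
\def\f{{\bf f}}
\def\ov{\overline}
\def\wO{\widetilde\Omega}

\title{Exceptional places for the Brauer--Manin obstruction in characteristic $p$}
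\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazda and Skorobogatov proved that if a smooth projective variety over a global function field has non-zero unipotent Brauer group, or torsion in its Picard scheme, then almost all places are potentially relevant to the Brauer--Manin obstruction. We determine, for each prime $\ell$, when `almost all' can be replaced by `all' in the $\ell$-primary statement. For $\ell=p$ this can be done if the unipotent Brauer group is non-zero or the $p$-torsion of the Picard scheme is not of multiplicative type. For $\ell\neq p$ it can be done for surfaces and for varieties with non-zero Albanese variety. In the remaining cases it cannot, and in dimension at least three any non-empty finite set of places is the exceptional set of some variety. We also give explicit bounds for the $p$-primary exceptional sets in both halves of the dichotomy.
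\end{abstract}

\section*{Introduction}

Let $k$ be a global function field of characteristic $p$, and let $X$ be a smooth, proper, geometrically integral variety over $k$. For a prime $\ell$, we denote by $\Sigma_\ell(X)$ the set of places of $k$ that are {\em potentially relevant} to the $\ell$-primary Brauer--Manin obstruction. Thus $v\in\Sigma_\ell(X)$ when, for some finite, possibly inseparable, extension $L/k$ and some place $w$ of $L$ over $v$, an element of $\Br(X_L)[\ell^\infty]$ has non-constant evaluation on $X(L_w)$.

Over number fields, a non-zero $2$-form makes almost all places potentially relevant, by work of Bright--Newton \cite{BN} and Ambrosi--Newton--Pagano \cite{ANP}. Over $k$, the answer involves the Picard scheme $\bPic_{X/k}$ and the {\em unipotent Brauer group} $U_X$. The latter is the identity component of the quasi-algebraic group obtained by dividing $\Br(X_{\bar k})[p^\infty]$ by its divisible subgroup, so $U_X=0$ if and only if $\Br(X_{\bar k})[p]$ is finite. For projective $X$, Lazda and Skorobogatov \cite[Theorem A]{LS} proved the following dichotomy. If $\bPic_{X/k}[\ell]\neq0$, or if $\ell=p$ and $U_X\neq0$, then $\Sigma_\ell(X)$ is cofinite. In all other cases it is finite.

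This leaves two questions. First, can $\Sigma_\ell(X)$ really omit a place in the cofinite case? It cannot when $X$ is constant \cite[\S3]{LS}, and if $\dim\bPic_{X/k}>0$ then each place lies in $\Sigma_\ell(X)$ for some $\ell$ \cite[Remark 2.7]{LS}. Second, where are the exceptional places? For $\ell\neq p$ they are shown in \cite{LS} to be places of bad reduction. For $\ell=p$ the proof removes an unspecified finite set of places, coming from the generic representability theorem of Bragg and Olsson \cite{BO}.

We settle the first question, and give explicit bounds for the second.

\begin{defiu}
The variety $X$ is of unipotent type if $U_X\neq0$ or if the finite group scheme $\bPic_{X/k}[p]$ is not of multiplicative type.
\end{defiu}

For instance, this holds when $\dim\bPic_{X/k}>0$. Let $B_n\subset Z_n\subset\Omega^1$ be the sheaves of higher exact and closed forms, recalled in Section \ref{s1}, and put
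$$N=1+\dim_k\H^1(X,\Omega^1_{X/k}).$$

\begin{theon}\label{A}
Let $X$ be a smooth, proper, geometrically integral variety over a global function field $k$ of characteristic $p$, and let $\ell$ be a prime.
\begin{enumerate}
\item If $X$ is of unipotent type, then $\Sigma_p(X)$ contains every place of $k$.
\item Let $\ell\neq p$ and $\bPic_{X/k}[\ell]\neq0$. If $X$ is a surface, or if $\dim\bPic_{X/k}>0$, then $\Sigma_\ell(X)$ contains every place of $k$.
\item If $\bPic_{X/k}[\ell]\neq0$, where $\ell=p$ is allowed, then $\Sigma_\ell(X)$ contains every place of potentially good reduction.
\item Let $U_X=0$ and $\bPic_{X/k}[p]=0$. Then $\Sigma_p(X)$ contains no place of good reduction whose geometric special fibre $\ov\X_0$ satisfies
$$h^0(\ov\X_0,\Omega^1/B_N)=0,\qquad h^0(\ov\X_0,\Omega^1/Z_N)=h^0(X_{\bar k},\Omega^1/Z_N).$$
These conditions hold at almost all places.
\end{enumerate}
\end{theon}

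In the cofinite cases not covered by (i) and (ii), the group scheme $\bPic_{X/k}[\ell^\infty]$ is geometrically the Cartier dual $G^\vee$ of a non-zero finite abelian $\ell$-group $G$, and either $\dim X\geq3$, or $\dim X=2$ and $\ell=p$. The next result shows that there are exceptional places for each such group and each such dimension. Thus (i) and (ii) are optimal.

\begin{theon}\label{B}
Let $S$ be a non-empty finite set of places of $k$, and let $G$ be a non-zero finite abelian $\ell$-group. Assume either that $d\geq3$, or that $d=2$, $\ell=p$ and $k$ contains a certain finite field $\F_G$ depending only on $G$. Then there is a smooth, projective, geometrically integral variety $X/k$ of dimension $d$ such that
$$U_X=0,\qquad \bPic^\tau_{X/k}\cong G^\vee,\qquad \Sigma_\ell(X)=\{v: v\notin S\}.$$
If $d\geq3$, the places of $S$ are not potentially relevant even for the full Brauer group.
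\end{theon}

The surfaces in Theorem \ref{B} are examples for the $p$-primary obstruction only. We also note that Theorem \ref{A}(iv) is a sufficient condition, and we do not claim a converse.

Varieties of unipotent type can be recognised from their Brauer--Manin sets, and for them one explicit purely inseparable extension makes all places relevant at once.

\begin{theon}\label{C}
Let $X$ be as in Theorem \ref{A}, let $L/k$ be a finite extension, and let $w$ be a place of $L$. Let $\mathscr B_w$ be the image of $X({\bf A}_L)^{\Br(X_L)[p]}$ in $X(L_w)$.
\begin{enumerate}
\item If $X$ is of unipotent type and $k^{1/p^N}\subset L$, then on each non-empty open subset of $X(L_w)$ some element of $\Br(X_L)[p]$ has non-constant evaluation. Moreover, $\mathscr B_w$ is nowhere dense.
\item If $X$ is not of unipotent type, then $\mathscr B_w$ is open.
\end{enumerate}
\end{theon}

Theorem \ref{C}(i) generalises Valloni's result for supersingular K3 surfaces, and its proof follows his method \cite{V}. He attaches Brauer classes to sections of $\Omega^1/B_n$, computes their Brauer--Manin pairing, and proves that their evaluation is nowhere locally constant under a Frobenius descent hypothesis. What we add is Proposition \ref{crit}: a non-zero section exists, at the explicit level $N$, exactly when $X$ is of unipotent type. For projective $X$ with $U_X\neq0$, existence at some level would also follow from joint work of Skorobogatov, Valloni and Yang announced in \cite{V}.

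The exceptional places in Theorem \ref{B} come from \'etale covers that are completely split over $k_v$ in the sense of Saito \cite{Sai}, meaning that all closed points split. We obtain them by degenerating Godeaux--Serre varieties \cite{Ser58} to unions of linear spaces. Such covers exist for surfaces too. When $\ell\neq p$, however, Poincar\'e duality then produces a transcendental Brauer class with non-constant evaluation, and this is the reason for Theorem \ref{A}(ii). The proofs do not use \cite{BO} or the theorem of Krishna and Majumder \cite{KM}, which are the main inputs of \cite{LS}.

The paper is organised as follows. Section \ref{s1} characterises unipotent type by differential forms. Section \ref{s2} proves Theorem \ref{C} and Theorem \ref{A}(i), and Section \ref{s3} proves Theorem \ref{A}(ii) and (iii). Section \ref{s4} gives two criteria for constant evaluation, one of which is Theorem \ref{A}(iv). The examples of Theorem \ref{B} are constructed in Section \ref{s5}.

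\section{Differential forms in positive characteristic}\label{s1}

Let $V$ be a smooth scheme over a perfect ring, a global field or a local field of characteristic $p$. We write $\Omega^i$ for the sheaves of {\em absolute} differentials, and recall some facts from \cite[Ch.~0, \S2]{Ill}. Let $Z_1\subset\Omega^1$ be the sheaf of closed forms. The Cartier operator $C\colon Z_1\to\Omega^1$ is surjective with kernel $d\O_V$. Starting from $B_0=0$ and $Z_0=\Omega^1$, one defines $B_{n+1}$ and $Z_{n+1}$ as the preimages of $B_n$ and $Z_n$ under $C$. The sheaf $B_n$ is locally generated as a group by the forms $f^{p^j-1}df$ with $0\leq j<n$. Put
$$Q_n=\Omega^1/B_n,\qquad P_n=\Omega^1/Z_n.$$
These are locally free $\O_V^{p^n}$-modules of finite rank, and they commute with base change between perfect rings. The inverse Cartier operator $\varphi$, which is $p$-linear, gives exact sequences
\begin{gather}
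0\to Q_n\xrightarrow{\varphi}Q_{n+1}\to P_1\to0,\qquad
0\to P_n\xrightarrow{\varphi}P_{n+1}\to P_1\to0,\label{e1}\\
0\to Q_0\xrightarrow{\varphi^n}Q_n\to P_n\to0.\label{e2}
\end{gather}
Let $\rho\colon Q_n\to Q_{n+1}$ be the projection; it commutes with $\varphi$. Let $\nu=\G_m/p$ be the \'etale sheaf of logarithmic $1$-forms, so that $\H^i(V,\nu)=\H^{i+1}(V,\mu_p)$. We have exact sequences of \'etale sheaves
\begin{equation}\label{e3}
0\to\nu\to Q_n\xrightarrow{\rho-\varphi}Q_{n+1}\to0,
\end{equation}
compatible with $\rho$ as $n$ varies. This is standard for $n=0$. The general case follows because $\rho-\varphi\colon B_n\to B_{n+1}/B_1$ is bijective: its composite with the isomorphism $C\colon B_{n+1}/B_1\to B_n$ is $C-1$, and $C$ is nilpotent on $B_n$.

In the rest of this section, $X$ is a smooth, proper, connected variety over an algebraically closed field $F$ of characteristic $p$, and $N=1+h^1(X,\Omega^1)$.

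\begin{lem}\label{stab}
\begin{enumerate}
\item If $h^0(X,P_m)<m$, then for all $n\geq m$ the map $\varphi$ induces bijections $\H^0(X,P_n)\to\H^0(X,P_{n+1})$ and $\H^0(X,Q_n)\to\H^0(X,Q_{n+1})$.
\item If $\H^0(X,Q_N)=0$, then $h^0(X,P_N)<N$, we have $\H^0(X,Q_n)=0$ for all $n$, and $\H^2(X,\mu_p)$ has order at most $p^{N-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $I_n$ be the image of $\H^0(X,P_n)$ in $\H^0(X,P_1)$. Then $I_1\supset I_2\supset\cdots$, and \eqref{e1} gives $h^0(X,P_m)=\sum_{n=1}^m\dim I_n$. Hence $I_n=0$ for $n\geq m$. Since $Q_n\to P_1$ factors through $P_n$, both assertions follow from \eqref{e1}.

(ii) By \eqref{e2}, $\H^0(X,P_N)$ injects semilinearly into $\H^1(X,\Omega^1)$, so its dimension is less than $N$. The vanishing of $\H^0(X,Q_n)$ follows from (i) for $n>N$, and from the injectivity of $\varphi$ for $n<N$.

By \eqref{e3}, the group $\H^1(X,\nu)$ now injects into each $\H^1(X,Q_n)$, hence into the $F$-vector space $M=\varinjlim_\rho\H^1(X,Q_n)$. Its elements are fixed by the $p$-linear endomorphism $\varphi$ of $M$. Fixed vectors that are linearly independent over $\F_p$ remain so over $F$, as one sees by applying $\varphi$ to a shortest relation with one coefficient equal to $1$. Finally, $\H^1(X,\nu)$ lies in the image of $\H^1(X,Q_0)\to M$, which has dimension at most $N-1$.
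\end{proof}

\begin{prop}\label{crit}
The variety $X$ is of unipotent type if and only if $\H^0(X,Q_N)\neq0$.
\end{prop}
\begin{proof}
By the Kummer sequence, $U_X=0$ if and only if $\H^1(X,\nu)$ is finite. The group scheme $\bPic_{X/F}[p]$ is of multiplicative type if and only if it contains neither $\Z/p$ nor $\alpha_p$. By \cite[III, \S4]{Mil80} we have
$$\Hom(\Z/p,\bPic_{X/F})=\H^0(X,\nu),\qquad \Hom(\alpha_p,\bPic_{X/F})=\H^0(X,B_1).$$
Both are subgroups of $\H^0(X,\Omega^1)$. So if $\H^0(X,Q_N)=0$, then $X$ is not of unipotent type by Lemma \ref{stab}(ii).

Conversely, suppose that $X$ is not of unipotent type. We count dimensions, as in \cite[\S2]{V}. By \eqref{e3}, the homomorphism of vector groups
$$\rho-\varphi\colon\H^0(X,Q_n)\to\H^0(X,Q_{n+1})$$
has finite cokernel, so $h^0(X,Q_{n+1})\leq h^0(X,Q_n)$. The injective map $\varphi$ between these spaces is therefore bijective. For $n=0$ this says that every global $1$-form is closed. Hence $C$ acts on $\H^0(X,\Omega^1)$, with kernel $\H^0(X,B_1)=0$. A bijective $p^{-1}$-linear operator over $F$ has a basis of fixed vectors, and the fixed vectors of $C$ form the group $\H^0(X,\nu)=0$. Thus $\H^0(X,Q_0)=0$, and so $\H^0(X,Q_N)=0$.
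\end{proof}

\section{Varieties of unipotent type}\label{s2}

For $n\geq1$, the sequence \eqref{e3} gives functorial maps $\delta\colon\H^0(V,Q_n)\to\Br(V)[p]$. Let $K=\F((t))$ be a local field. Every element of $\Omega^1_K=K\,dt$ is closed, and
$$C\Big(\sum a_mt^m\,dt/t\Big)=\sum a_{pm}^{1/p}\,t^m\,dt/t.$$
With a suitable sign convention, Schmid's formula \cite[XIV, \S5]{Ser79} reads $\inv\,\delta(\eta)=\frac1p{\rm Tr}_{\F/\F_p}{\rm Res}(\eta)$. Hence, for $s\in K$,
\begin{equation}\label{schmid}
\inv\,\delta(s^{p^n}\eta)=\tfrac1p\,{\rm Tr}_{\F/\F_p}{\rm Res}\big(s\,C^n(\eta)\big).
\end{equation}
The following lemma is a variant of Valloni's non-constancy result. We give a direct proof.

\begin{lem}\label{var}
Let $V$ be a smooth integral variety over $K$, let $\U\subset V(K)$ be a non-empty open set, and let $\omega\in\H^0(V,\Omega^1)$. If $C^n(x^*\omega)=0$ for all $x\in\U$, then $\omega$ is a section of $B_n$.
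\end{lem}
\begin{proof}
The set $\U$ is Zariski dense and $Q_n$ is locally free over $\O_V^{p^n}$. So we may shrink $V$ and assume that it has \'etale coordinates $z_1,\dots,z_d$. Put $z_0=t$ and write $\omega=\sum_{j=0}^da_j\,dz_j$. Let $\partial_0,\dots,\partial_d$ be the derivations dual to the $dz_j$, and put
$$\omega_i=\sum_{j=0}^d(\partial_ia_j-\partial_ja_i)\,dz_j\qquad(1\leq i\leq d).$$
Fix $x\in\U$ and $i\geq1$. For small $u\in K$, let $x_u\in\U$ be the point near $x$ obtained by adding $u$ to the $i$th coordinate. We write $O(u^2)$ for a form $b\,dt/t$ with $|b/u^2|$ bounded as $u\to0$. Since $du\in u\,\F[[t]]\,dt/t$, Taylor's formula gives
\begin{equation}\label{taylor}
x_u^*\omega-x^*\omega=u\,x^*\omega_i+d\big(a_i(x)u\big)+O(u^2).
\end{equation}

Let $n=0$. Taking $u=t^m$, we find that $x^*\omega_i+d(a_i(x))+m\,a_i(x)\,dt/t$ tends to zero as $m\to\infty$. Comparing consecutive values of $m$ gives $a_i(x)=0$. This holds for all $i\geq1$, so $x^*\omega=0$ also gives $a_0(x)=0$. Hence $\omega=0$.

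Now let $n\geq1$. Since $C^n$ kills exact forms, \eqref{taylor} gives $C^n(u\,x^*\omega_i)=C^n(O(u^2))$. If $x^*\omega_i\neq0$, choose $u$ such that $u\,x^*\omega_i=t^{p^nm}dt/t$. The left hand side is then $t^mdt/t$, while the right hand side lies in $t^{2m-c}\,\F[[t]]\,dt/t$ with $c$ independent of $m$. This is impossible for large $m$. So $x^*\omega_i=0$ for all $x\in\U$, and $\omega_i=0$ by the case $n=0$. Thus $\omega$ is closed. As $C$ commutes with $x^*$, we conclude by applying induction to $C(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) Let $Q_{N,X/k}$ be the quotient of $\Omega^1_{X/k}$ by the $k$-span of the image of $B_N$. Its base change to $\bar k$ is the sheaf $Q_N$ of $X_{\bar k}$. By Proposition \ref{crit} and flat base change, $Q_{N,X/k}$ has a non-zero global section.

Since $k\subset L^{p^N}$, the pullback $\Omega^1_X\to\Omega^1_{X_L}$ factors through $\Omega^1_{X/k}$ and sends the $k$-span of $B_N$ into $B_N$. We obtain $\omega\in\H^0(X_L,Q_N)$ that remains non-zero over every algebraically closed extension of $L$. For $s\in L$ and for each place $w$, define
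$$\cA_s=\delta(s^{p^N}\omega)\in\Br(X_L)[p],\qquad
\theta_w\colon X(L_w)\to\Omega^1_{L_w},\quad x\mapsto C^N(x^*\omega).$$
The map $\theta_w$ is continuous. We claim that its fibres have empty interior. Otherwise $\theta_w$ has a constant value $C^N(\eta)$, with $\eta\in\Omega^1_{L_w}$, on a non-empty open set. Lemma \ref{var}, applied to a local lift of $\omega-\eta$, shows that $\omega=\eta$ in $\H^0(X_{L_w},Q_N)$. But $\eta$ vanishes over an algebraic closure of $L_w$, and $\omega$ does not. This proves the claim.

Each non-empty open subset of $X(L_w)$ therefore contains points $x,x'$ with $\theta_w(x)\neq\theta_w(x')$. By \eqref{schmid} and the density of $L$ in $L_w$, we have $\cA_s(x)\neq\cA_s(x')$ for some $s\in L$.

Spread out $X_L$ to a proper model, together with a finite affine cover on which $\omega$ is represented by $1$-forms. We see that $\theta_w$ takes integral values for almost all $w$. So $\Theta=\prod_w\theta_w(X(L_w))$ is a compact subset of ${\bf A}_L\otimes_L\Omega^1_L$. Under the residue pairing, the annihilator of $L\subset{\bf A}_L$ is the discrete subgroup $\Omega^1_L$. Hence, as in \cite[Theorem 1.1]{V}, an adelic point $(x_w)$ orthogonal to all $\cA_s$ has $(\theta_w(x_w))$ in the finite set $\Theta\cap\Omega^1_L$. Thus $\mathscr B_w$ lies in finitely many fibres of $\theta_w$, and so it is nowhere dense.

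(ii) Let $K=L_w$ and $x\in X(K)$. It is enough to find a neighbourhood of $x$ on which all classes in $\H^2(X_K,\mu_p)$ have constant evaluation. By Proposition \ref{crit} and Lemma \ref{stab}(ii), the kernel $H$ of $\H^2(X_K,\mu_p)\to\H^2(X_{\ov K},\mu_p)$ has finite index. Each single class has locally constant evaluation, so we need only treat $H$.

The group scheme $M=\bPic_{X_K/K}[p]$ has \'etale Cartier dual $M^\vee$. Let $Y\to X_K$ be the $M^\vee$-torsor, trivial over $x$, that corresponds to the inclusion $M\subset\bPic_{X_K/K}$. It is geometrically connected, and $M\to\bPic_{Y/K}$ is zero because the torsor becomes trivial over $Y$. The Leray spectral sequence for flat cohomology embeds $H/\H^2(K,\mu_p)$ functorially in $\H^1(K,M)$. So the classes in $H$ become constant on $Y$. They therefore have constant evaluation on the image of $Y(K)$, which is a neighbourhood of $x$.
\end{proof}

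Taking $L\supset k^{1/p^N}$ with $X(L)\neq\emptyset$, we obtain Theorem \ref{A}(i). An extension of $k$ is necessary in general, by the examples in \cite[\S5]{LS}.

\section{Torsion in the Picard scheme}\label{s3}

We first turn the condition $v\notin\Sigma_\ell(X)$ into a local one.

\begin{lem}\label{local}
Let $v\notin\Sigma_\ell(X)$, let $K/k_v$ be a finite extension, and let $x_0\in X(K)$. Let $\xi$ be an element of $\Br(X_K)[\ell^\infty]$, or of $\H^1(X_K,M)$ for a finite \'etale commutative $K$-group $M$ of $\ell$-power order. If $\xi(x_0)=0$, then $\xi(x)=0$ for every closed point $x$ of $X_K$.
\end{lem}
\begin{proof}
Suppose that $\xi(x)\neq0$. Replacing $K$ by $K(x)$, we may assume that $x\in X(K)$. If $\xi\in\H^1(X_K,M)$, then local duality \cite[I.2.3, III.6.10]{Mil06} gives $a\in\H^1(K,M^\vee)$ with $\xi(x)\cup a\neq0$. Replacing $\xi$ by $\xi\cup a$, we may assume that $\xi$ is a Brauer class.

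Write $K=L_w$ with $L/k$ finite. The extension $K/L$ is separable, so $\xi$, $x$ and $x_0$ are defined over a smooth $L$-subalgebra of $K$, with $\xi$ still of $\ell$-power order. Let $T$ be its spectrum. The class $\xi(x)-\xi(x_0)\in\Br(T)$ is non-zero at the tautological point of $T(K)$, hence on a neighbourhood of it. By the implicit function theorem and the density of $L$ in $K$, this neighbourhood contains a point defined over a finite extension $L'\subset K$ of $L$. The completion of $L'$ in $K$ is $K$. Specialising $\xi$ at this point shows that $v\in\Sigma_\ell(X)$, a contradiction.
\end{proof}

Let $\O=\F[[t]]$ be the ring of integers of $K$. For an $\O$-scheme $\X$, we denote the special fibre by $\X_0$ and the geometric special fibre by $\ov\X_0$. Part (i) of the next lemma goes back to Colliot-Th\'el\`ene and Saito \cite{CTSa}.

\begin{lem}\label{extend}
Let $\X$ be a regular, proper, flat model of $X_K$ over $\O$.
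\begin{enumerate}
\item If $\ell\neq p$ and $\cA\in\Br(X_K)[\ell^\infty]$ vanishes at all closed points, then $\cA\in\Br(\X)$.
\item Suppose that $\ell\neq p$ or that $\X/\O$ is smooth. If $\chi\in\H^1(X_K,\Z/\ell)$ vanishes at all closed points, then $\chi$ extends to $\X$, and the extension vanishes on the normalisation of each irreducible component of $\X_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be a component of $\X_0$ with its reduced structure. Let $D^\circ$ be the set of its regular points that lie on no other component. For a closed point $y\in D^\circ$, choose regular parameters $\varpi,u_1,\dots,u_d$ of $\X$ at $y$ such that $\varpi$ defines $D$. The equations $u_i=0$ define the spectrum of a complete discrete valuation ring, meeting $D$ transversally at $y$. Its generic point $x$ is a closed point of $X_K$.

Let $\ell\neq p$. The residue of $\cA$ along $D$ lies in $\H^1(D^\circ,\Q_\ell/\Z_\ell)$. Its value at $y$ is the residue of $\cA(x)$, by functoriality \cite[\S3.7]{CTS}, so it is zero. By the Chebotarev density theorem the residue along $D$ vanishes. Purity gives (i). In the same way the residue of $\chi$ in $\H^0(D^\circ,\Z/\ell(-1))$ vanishes, so $\chi$ extends to $\X$.

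Let $\ell=p$ and let $\X$ be smooth. Generically, $\chi$ is the Artin--Schreier class of $f/t^n$, where $f$ is regular at the generic point of $\X_0$. Choose $n\geq0$ minimal, and suppose that $n>0$. Then the reduction $\bar f$ is non-zero. If $p\nmid n$, choose a point $x$ over an unramified extension of $K$ at which $f$ is a unit. Then $\chi(x)$ is ramified, a contradiction. If $p\mid n$, minimality implies that $\bar f$ is not a $p$th power, so $d\bar f\neq0$ at some closed point. Over an unramified extension, this point has lifts $x,x'$ such that $f(x)-f(x')$ has valuation $1$. Then $\chi(x)-\chi(x')$ is the class of an element of valuation $1-n$, which is negative and prime to $p$. This is again a contradiction. So $n=0$, and $\chi$ extends to $\X$ by purity of the branch locus.

In both cases, for $x$ and $y$ as in the first paragraph, $\chi(x)=0$ now implies $\chi(y)=0$. By Chebotarev, $\chi$ vanishes on $D^\circ$, hence on the normalisation of $D$.
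\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm(ii)}]
Suppose that $v\notin\Sigma_\ell(X)$. We let $K$ be a sufficiently large finite extension of $k_v$, and fix $x_0\in X(K)$.

Assume first that $\dim\bPic_{X/k}>0$. Let $a\colon X_K\to A$ be the Albanese morphism with $a(x_0)=0$, and let $e\in A(\ov K)$ have order $\ell$. Since $a(X(\ov K))$ generates $A(\ov K)$, we may assume that $e$ is in the subgroup generated by $a(X(K))$. Apply Lemma \ref{local} to the pullback of the torsor $[\ell^n]\colon A\to A$. It gives $a(X(K))\subset\ell^nA(K)$, so $e\in\ell^nA(K)$ for all $n$. Thus $A(K)[\ell^\infty]$ is infinite. This is impossible, as $A(K)$ has a pro-$p$ subgroup of finite index.

Now let $X$ be a surface with $\dim\bPic_{X/k}=0$. The group $\H^1(X_{\ov K},\Q_\ell/\Z_\ell)$ is finite and non-zero; let $n$ be its exponent. Let $\beta$ be the connecting map for
$$0\to\Z/n\to\Z/n\ell\to\Z/\ell\to0.$$
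The map $\H^1(X_{\ov K},\Z/n\ell)\to\H^1(X_{\ov K},\Z/\ell)$ is induced by multiplication by $n$ on $\Q_\ell/\Z_\ell$, so it is zero. Hence a non-zero $\chi\in\H^1(X_{\ov K},\Z/\ell)$ has $\beta(\chi)\neq0$. By Poincar\'e duality there is $\alpha\in\H^2(X_{\ov K},\mu_n)$ such that
\begin{equation}\label{cup}
\alpha\cup\beta(\chi)\neq0\quad\text{in }\H^4(X_{\ov K},\mu_n).
\end{equation}
We may assume that $\alpha$ and $\chi$ are defined over $K$ and vanish at $x_0$. By Lemma \ref{local}, both $\chi$ and the Brauer class of $\alpha$ vanish at all closed points.

By resolution of singularities in dimension three \cite[Theorem 1.1]{CP}, $X_K$ has a regular, proper, flat model $\X$. By Lemma \ref{extend}, $\chi$ and the Brauer class of $\alpha$ extend to $\X$. Since $\Pic(\X)\to\Pic(X_K)$ is surjective, the Kummer sequence shows that $\alpha$ extends as well.

Let $\widetilde\X_0$ be the normalisation of the reduced geometric special fibre. The map $\widetilde\X_0\to(\ov\X_0)_{\rm red}$ is an isomorphism outside closed subsets of dimension at most $1$, which have no cohomology in degrees $3$ and $4$. Together with proper base change, this gives
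$$\H^4(\X_{\O^{\rm sh}},\mu_n)\cong\H^4(\ov\X_0,\mu_n)\cong\H^4(\widetilde\X_0,\mu_n).$$
But $\chi$ vanishes on $\widetilde\X_0$ by Lemma \ref{extend}(ii). So $\alpha\cup\beta(\chi)$ vanishes on $\X_{\O^{\rm sh}}$, contradicting \eqref{cup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm(iii)}]
By part (i) we may assume that $\bPic_{X/k}[\ell]$ is of multiplicative type. Then $\H^1(X_{\bar k},\Z/\ell)=\Hom(\mu_\ell,\bPic_{X_{\bar k}/\bar k})$ is non-zero. Let $v$ be a place of potentially good reduction. Over a finite extension $K/k_v$ we have a smooth proper model $\X$, a point $x_0$, and a non-zero $\chi\in\H^1(X_K,\Z/\ell)$ with $\chi(x_0)=0$. If $v\notin\Sigma_\ell(X)$, Lemmas \ref{local} and \ref{extend} show that $\chi$ extends to $\X$ and vanishes on $\X_0$. Then $\chi=0$ by proper base change, a contradiction.
\end{proof}

\section{Constant evaluation of $p$-primary classes}\label{s4}

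In this section $\X$ is a proper, strictly semistable scheme over $\O=\F[[t]]$, with geometrically integral generic fibre $j\colon\X_K\to\X$. Thus $\X$ is locally \'etale over
$${\rm Spec}\,\O[z_0,\dots,z_d]/(z_0\cdots z_s-t)$$
for some $s$. Let $D_i$ be the components of $\X_0$. Let $\wO^q=\Omega^q_\X(\log\X_0)$ be the sheaf of absolute logarithmic forms, and let $\omega^q$ be the restriction to $\X_0$ of the sheaf of relative logarithmic forms. There is an exact sequence
\begin{equation}\label{logseq}
0\to\omega^1\xrightarrow{\wedge\,dt/t}\wO^2|_{\X_0}\to\omega^2\to0.
\end{equation}
We study the \'etale sheaf $\cF=R^1j_*\nu$. Since $\X$ is regular, $R^1j_*\G_m=0$, so $\cF=(R^2j_*\G_m)[p]$. Since $j$ is affine and $\nu$ is the kernel of the surjection $1-C\colon Z_1\to\Omega^1$, we also have $\cF=j_*\Omega^1/(1-C)j_*Z_1$. Let $\fil_n\subset\cF$ be the image of $t^{-n}\wO^1$. The following is a special case of Kato's refined Swan conductor \cite{Kat}.

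\begin{lem}\label{rsw}
We have $\fil_0=0$. For $n\geq1$, the rule $\eta\mapsto t^nd\eta|_{\X_0}$ defines a map $\rsw_n\colon\fil_n\to\wO^2|_{\X_0}$ with kernel $\fil_{n-1}$.
\end{lem}
\begin{proof}
\'Etale locally we may assume that $z_{s+1},\dots,z_d$ are units. The forms $dz_i/z_i$ are then a basis of $\wO^1$, and $(1-C)(b^pdz_i/z_i)=(b^p-b)dz_i/z_i$. So $\fil_0=0$. Next we note two facts.
\begin{enumerate}[label=(\alph*)]
\item For $m\geq1$, the operator $C$ sends closed forms in $t^{-m}\wO^1$ into $t^{1-m}\wO^1$.
\item If $\eta\in t^{-m}\wO^1$ and $d\eta\in t^{1-m}\wO^2$, then locally $\eta$ is congruent to a closed form modulo $t^{1-m}\wO^1$.
\end{enumerate}
Indeed, the $z_i$ form a $p$-basis. By flat base change along $\F_p[z_0^p,\dots,z_d^p]\to\O_\X^p$, it is enough to check (a) and (b) for $\F_p[z_0,\dots,z_d]$ with $t=z_0\cdots z_s$. There the forms are graded by $\Z^{d+1}$, and $t^{-m}\wO^q$ is the sum of the pieces whose degrees in $z_0,\dots,z_s$ are at least $-m$. As $d$ preserves degrees and $C$ divides them by $p$, both facts follow.

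Suppose that $\eta=(1-C)\zeta\in t^{-n}\wO^1$ with $\zeta$ closed. From $\zeta=\eta+C\zeta$ and (a), descending induction gives $\zeta\in t^{-n}\wO^1$. Hence $d\eta=-dC\zeta\in t^{1-n}\wO^2$. So $\rsw_n$ is well defined, and it clearly kills $\fil_{n-1}$. If $\rsw_n(\eta)=0$, write $\eta=\zeta+\eta'$ with $\zeta$ closed and $\eta'\in t^{1-n}\wO^1$, using (b). Then $\eta$ has the same class as $C\zeta+\eta'$, which lies in $t^{1-n}\wO^1$ by (a).
\end{proof}

For a non-zero $\xi\in\H^0(\X,\cF)$, take the least $n$ such that $\xi$ is a section of $\fil_n$, and let $\alpha(\xi)\in\H^0(\X_0,\omega^2)$ be the image of $\rsw_n(\xi)$. This form is \'etale locally exact, being the image of $d(t^n\eta)$. By \eqref{logseq},
\begin{equation}\label{alpha}
\H^0(\X_0,\omega^1)=0\quad\Longrightarrow\quad\alpha(\xi)\neq0.
\end{equation}

\begin{lem}\label{tame}
Assume that $\H^0(\X,\cF)=0$, and that each $D_i$ is geometrically connected with $\H^1(\ov D_i,\Z/p)=0$. For each $\cA\in\Br(\X_K)[p^\infty]$ there are $c_i\in\Q/\Z$ such that $\inv\,\cA(x)=c_i$ whenever $x\in\X(K)$ reduces to a point of $D_i$. Moreover, $\sum_i(D_i\cdot\Gamma)c_i=0$ for every curve $\Gamma\cong\P^1_\F$ in $\X_0$.
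\end{lem}
\begin{proof}
The group $\H^0(\X,R^2j_*\G_m)$ has no $p$-torsion, so $\cA$ lies in the subgroup $\H^2(\X,j_*\G_m)$ of $\Br(\X_K)$. Consider the divisor sequence
$$0\to\G_m\to j_*\G_m\to\bigoplus\nolimits_i\Z_{D_i}\to0.$$
The image $c_i$ of $\cA$ in $\H^2(D_i,\Z)=\H^1(D_i,\Q/\Z)$ has $p$-power order. By hypothesis it lies in $\H^2(\F,\Z)=\Q/\Z$. A section of $\X/\O$ meets exactly one $D_i$, and does so transversally. Pulling back the divisor sequence along it gives the first claim.

The connecting map sends $(c_i)$ to $\sum_ic_i\cup[\O_\X(D_i)]\in\H^3(\X,\G_m)$, so this class is zero. Cup product with $[\O_\Gamma(1)]$ is an isomorphism $\H^2(\F,\Z)\to\H^3(\Gamma,\G_m)$, by the Hochschild--Serre spectral sequence. Restriction to $\Gamma$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm(iv)}]
By Proposition \ref{crit}, $\H^0(X_{\bar k},Q_N)=0$. On a smooth proper spreading out of $X$, the relative versions of $Q_N$ and $P_N$ are vector bundles on a Frobenius twist, compatible with base change \cite[Ch.~0, \S2.2]{Ill}. By semicontinuity, the stated conditions hold at almost all places.

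Let $v$ satisfy them, let $K/k_v$ be finite, and let $\X/\O$ be the base change of the smooth proper model. We have $\H^1(X_{\bar k},\Z/p)=0$ because $\bPic_{X/k}[p]=0$. The specialisation map on fundamental groups is surjective, so $\H^1(\ov\X_0,\Z/p)=0$. By Lemma \ref{tame}, it is enough to prove that $\H^0(\X,\cF)=0$.

By Lemma \ref{stab}(ii), the common value of $h^0(P_N)$ on the two geometric fibres is less than $N$. So Lemma \ref{stab}(i) applies to both with $m=N$. In particular, $\H^0(\X_0,Q_n)=0$ for all $n$, and $h^0(P_n)$ is the same on the two fibres for all $n\geq N$.

{\em Step 1: passage to the perfection.} Let $A$ be the perfection of $\O$, with maximal ideal $\mathfrak m$ and fraction field $E$. Let $\cF_A$ be the sheaf $R^1j_*\nu$ on $\X_A$. Suppose that $\xi\in\H^0(\X,\cF)$ is non-zero, and is a section of $\fil_n$ with $n$ minimal. Since $\H^0(\X_0,\Omega^1)=0$, we have $\alpha(\xi)\neq0$ by \eqref{alpha}. The pullback of $\xi$ to $\F[[t^{1/p^m}]]$ is a section of $\fil_{np^m}$, and the image of its $\rsw_{np^m}$ in $\Omega^2_{\X_0}$ is again $\alpha(\xi)$. So this pullback is non-zero. Passing to the limit, we see that $\H^0(\X,\cF)$ injects into $\H^0(\X_A,\cF_A)$. We shall show that the latter group is zero.

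{\em Step 2: reduction to coherent cohomology.} On $\X_A$ we have $R^1j_*\G_m=0$, and $j_*\G_m/\G_m$ is the constant sheaf $\Z[1/p]$ on $\X_0$. Hence $j_*\nu=\nu$. Put $T_n=j_*Q_n/Q_n=Q_n\otimes_AE/A$ and $M_n=\H^1(\X_A,T_n)$. Comparing \eqref{e3} on $\X_A$ and on $X_E$, we obtain exact sequences
\begin{equation}\label{T}
0\to T_n\xrightarrow{\rho-\varphi}T_{n+1}\to\cF_A\to0.
\end{equation}
The cohomology of $Q_n\otimes_A(-)$ is computed by a complex of finite free $A$-modules whose term of degree $q$ has rank $h^q(\X_0,Q_n)$. The term of degree $0$ vanishes. So $\H^0(\X_A,T_n)=0$, and $M_n$ embeds in a finite sum of copies of $E/A$. As the valuation of $A$ is not discrete, no non-zero element of $M_n$ is killed by $\mathfrak m$.

Let $\xi\in\H^0(\X_A,\cF_A)$. The connecting maps of \eqref{T} are injective, and they send $\xi$ to elements $\xi_n\in M_n$ such that
$$\xi_n=\rho^n(\xi_0)=\varphi^n(\xi_0).$$

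{\em Step 3: the kernel of $\varphi^n\colon M_0\to M_n$ is independent of $n\geq N$.} By \eqref{e2}, this kernel is the image of $\H^0(\X_A,P_n\otimes_AE/A)$. Since $h^0(P_n)$ is the same on both fibres, the corresponding complex for $P_n$ has zero differential in degree $0$. So $\H^0(X_E,P_n)$ surjects onto $\H^0(\X_A,P_n\otimes_AE/A)$, and our kernel is the image of
$$\H^0(X_E,P_n)\to\H^1(X_E,Q_0)\to M_0.$$
These maps are compatible with the bijections $\varphi\colon\H^0(X_E,P_n)\to\H^0(X_E,P_{n+1})$ of Lemma \ref{stab}(i). This proves the assertion.

{\em Step 4: conclusion.} Choose $a>0$ such that $t^a\xi_0=0$. For $n\geq N$ we have
$$\varphi^n(t^{a/p^n}\xi_0)=t^a\xi_n=\rho^n(t^a\xi_0)=0.$$
By Step 3, $t^{a/p^{n-N}}\xi_N=\varphi^N(t^{a/p^n}\xi_0)=0$. As $n$ is arbitrary, $\mathfrak m$ kills $\xi_N$. Thus $\xi_N=0$, and so $\xi=0$.
\end{proof}

\begin{rem}
On a K3 surface, $P_n$ is Serre dual to $B_n$, and $h^2(B_n)=h^1(B_n)$. If the height $h$ is finite, this number is $\min(n,h-1)$ by \cite{GK}. So for K3 surfaces the conditions in Theorem \ref{A}(iv) say that the height does not jump at $v$.
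\end{rem}

Our second criterion concerns degenerate surfaces. Write $D_{ij}=D_i\cap D_j$ for $i\neq j$. A {\em balanced cocycle} with values in an abelian group $\Lambda$ is a family of elements $a_{ij}=-a_{ji}\in\Lambda$, indexed by the pairs with $D_{ij}\neq\emptyset$, with two properties. First, $a_{ij}+a_{jl}+a_{li}=0$ whenever $D_i\cap D_j\cap D_l\neq\emptyset$. Second, $\sum_{j\neq i}(D_j\cdot\Gamma)a_{ij}=0$ for every curve $\Gamma\cong\P^1_\F$ in $D_i$.

\begin{prop}\label{degen}
Let $\X/\O$ have relative dimension $2$. Assume that each $D_i$ is a geometrically rational surface, that each non-empty $D_{ij}$ is isomorphic to $\P^1_\F$, and that all balanced cocycles are zero. Then every element of $\Br(\X_K)[p^\infty]$ has constant evaluation on $\X(K)$.
\end{prop}
\begin{proof}
We have $\omega^q|_{D_i}=\Omega^q_{D_i}(\log\sum_jD_{ij})$. Let $\beta\in\H^0(\X_0,\omega^1)$, and let $a_{ij}\in\F$ be the residue of $\beta|_{D_i}$ along $D_{ij}$. If $z_i$ is a local equation of $D_i$ and $b_i$ is the coefficient of $dz_i/z_i$ in a local lift of $\beta$, then $a_{ij}=(b_j-b_i)|_{D_{ij}}$. So $(a_{ij})$ is a cocycle. The residue sequence gives $\sum_ja_{ij}[D_{ij}]=0$ in $\H^1(D_i,\Omega^1)$, and restriction to $\Gamma$ shows that the cocycle is balanced. Hence it is zero. Each $\beta|_{D_i}$ is thus a regular form on a rational surface, so $\beta=0$.

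Let $\alpha\in\H^0(\X_0,\omega^2)$ be \'etale locally exact. Near a triple point, $\alpha|_{D_i}$ has the form
$$d\Big(b_1\frac{dz_1}{z_1}+b_2\frac{dz_2}{z_2}\Big)=(z_1\partial_1b_2-z_2\partial_2b_1)\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2},$$
whose coefficient vanishes at that point. So the residue of $\alpha|_{D_i}$ along $D_{ij}\cong\P^1_\F$ is a regular $1$-form, and hence zero. As before, it follows that $\alpha=0$.

By \eqref{alpha} we conclude that $\H^0(\X,\cF)=0$, so Lemma \ref{tame} applies. Since $\sum_iD_i$ is principal, the elements $c_j-c_i$ form a balanced cocycle. As $\X_0$ is connected, all the $c_i$ are equal.
\end{proof}

\section{Varieties with prescribed exceptional places}\label{s5}

Let $S$, $G$ and $d\geq2$ be as in Theorem \ref{B}. Let $V=\F_p[G]^{d+2}$, and let $\P$ be the projective space of lines in $V$. Write $\dim\P=d+r$, so that $r>d$. Let $\Phi\subset\P$ be the locus of points with non-trivial stabiliser. An eigenspace of a non-trivial element of $G$ has dimension at most $\frac12\dim V$. So $\Phi$ has codimension at least $d+2$, that is, $\dim\Phi\leq r-2$.

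Let $W$ be the space of $G$-invariant forms of degree $|G|$ on $V$. After any extension of scalars, it contains $\Nm(h)=\prod_{g\in G}gh$ for each linear form $h$. Hence $W$ has no base points. It also generates $1$-jets at each $y\notin\Phi$, as one sees by taking $h$ to vanish at $y$ and at no other point of its orbit.

Let $\Pi$ be the projective space of lines in $W^r$. For $\f=(f_1,\dots,f_r)\in\Pi$, let $Y_\f\subset\P$ be the zero scheme of $\f$. Let $Y_\f^\circ\subset Y_\f\setminus\Phi$ be the open set where the Jacobian matrix has rank $r$. The quotients $Y_\f^\circ/G$ form a smooth family over $\Pi$. Fix a hyperplane $H\subset\P$ over $\F_p$, and define closed subsets $\Delta_2\subset\Delta_1\subset\Pi$ by
$$\Delta_1=\{\f:Y_\f\neq Y_\f^\circ\},\qquad
\Delta_2=\{\f:(Y_\f\setminus Y_\f^\circ)\cap(H\cup\Phi)\neq\emptyset\}.$$

\begin{lem}\label{codim}
The set $\Delta_i$ has codimension at least $i$. If $\f\notin\Delta_2$, then $Y_\f^\circ$ is geometrically integral of dimension $d$.
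\end{lem}
\begin{proof}
For a fixed $y$, the condition $y\in Y_\f\setminus Y_\f^\circ$ has codimension $r$ in $\Pi$ if $y\in\Phi$, and codimension $r+d+1$ otherwise. This gives the first claim. If $\f\notin\Delta_2$, the closed set $Y_\f\setminus Y_\f^\circ$ misses $H$, so it is finite. Thus $Y_\f$ is a complete intersection of dimension $d\geq2$ with isolated singularities. It is geometrically connected and geometrically normal, hence geometrically integral.
\end{proof}

We now define a non-empty open subset $\U_v\subset\Pi(k_v)$ for every place $v$. For $v\notin S$, let $\U_v$ be the set of $\f$ such that, for some finite $K/k_v$, the $G$-torsor $Y_\f^\circ\to Y_\f^\circ/G$ has non-isomorphic fibres over two $K$-points.

\begin{lem}\label{outside}
For $v\notin S$, the set $\U_v$ is open and non-empty. It contains every point whose reduction modulo $v$ is not in $\Delta_2$.
\end{lem}
\begin{proof}
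Openness follows from the implicit function theorem, because the class of the fibre of an \'etale torsor is locally constant. If the reduction of $\f$ is not in $\Delta_2$, the reduction of the torsor is geometrically integral. By the Lang--Weil estimates, it has both trivial and non-trivial fibres over a large finite field. Hensel's lemma then gives $\f\in\U_v$.

For non-emptiness, choose a non-trivial character $\psi\colon{\rm Gal}(k_v^{\rm s}/k_v)\to G$. By Hilbert's Theorem 90, the vectors $y\in V\otimes k_v^{\rm s}$ with $\sigma(y)=\psi(\sigma)y$ for all $\sigma$ are Zariski dense. Choose such a vector $y_1$, and $y_0\in V\otimes k_v$, so that the $2|G|$ translates of $y_0$ and $y_1$ are linearly independent. The tuples $\f$ vanishing at $y_0$ and $y_1$ form a linear subspace of $\Pi$ defined over $k_v$. On it, the condition $y_0,y_1\in Y_\f^\circ$ is Zariski open. It holds for $f_i=\Nm(h_i)$, where $h_1,\dots,h_r$ are independent linear forms over $k_v^{\rm s}$ vanishing at $y_0$ and $y_1$ but at no other translate. So it holds for some $\f\in\Pi(k_v)$. The orbits of $y_0$ and $y_1$ are then a trivial and a non-trivial fibre over $k_v$-points.
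\end{proof}

At the places of $S$ we take $Y_\f$ close to a union of linear spaces. Call linear forms $h_1,\dots,h_r$ {\em general} if, for all non-empty subsets $A_1,\dots,A_r\subset G$ with $\sum|A_i|\leq d+r+1$, the forms $gh_i$ with $g\in A_i$ and $1\leq i\leq r$ are linearly independent.

General forms exist over any infinite field of characteristic $p$. Indeed, each choice of the $A_i$ imposes an open condition, and at most $d+1$ of the $A_i$ have more than one element. To satisfy this condition, let the corresponding $h_i$ generate different copies of the regular representation in $V^*$, and choose the other forms one at a time.

Fix general forms over $k_v$ and put $\f_0=(\Nm(h_1),\dots,\Nm(h_r))$. Let $\|\cdot\|$ be the maximum norm on $V\otimes\bar k_v$, which is invariant under $G$ and under the Galois group. When $\sum|A_i|=d+r+1$, the forms $gh_i$ with $g\in A_i$ are a basis of the dual space. So there is $c>0$ such that $\max|gh_i(y)|\geq c\|y\|$ for each of these bases and all $y$. If the $h_i$ are defined over a finite field, we can take $c=1$.

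\begin{lem}\label{split}
Suppose that all coefficients of $\f-\f_0$ have absolute value less than $c^{|G|}$. Then $G$ acts freely on $Y_\f$, and $Y_\f(K)\to(Y_\f/G)(K)$ is surjective for every finite extension $K/k_v$.
\end{lem}
\begin{proof}
For $y\in Y_\f(\bar k_v)$, let $A_i(y)=\{g\in G:|gh_i(y)|<c\|y\|\}$. This set is non-empty, because $|\Nm(h_i)(y)|<(c\|y\|)^{|G|}$. By the choice of $c$ we have $\sum_i|A_i(y)|\leq d+r<2r$. So some $A_i(y)$ has exactly one element. Since $A_i(\gamma y)=\gamma A_i(y)$ for $\gamma\in G$, the action is free.

If $y$ lies over a $K$-point, then $y\in Y_\f(K^{\rm s})$, and for each $\sigma\in{\rm Gal}(K^{\rm s}/K)$ there is $\gamma\in G$ with $\sigma y=\gamma y$. As $A_i(\sigma y)=A_i(y)$, the element $\gamma$ is trivial. Thus $y\in Y_\f(K)$.
\end{proof}

It remains to control the Brauer group of the cover. In dimension at least three this is straightforward.

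\begin{lem}\label{ci}
Let $Y$ be a smooth complete intersection of dimension at least $3$ over a field $K$ of characteristic $p$. Then $\Br(K)\to\Br(Y)$ is surjective.
\end{lem}
\begin{proof}
The Picard scheme of $Y$ is $\Z$, generated by the hyperplane class. For $\ell\neq p$, the group $\H^2(Y_{\ov K},\mu_\ell)$ has order $\ell$. Moreover, $Y_{\ov K}$ has no non-zero global $1$-forms or $2$-forms, and $h^1(Y_{\ov K},\Omega^1)=1$; see \cite{Del} for these facts. Since $d$ embeds $P_1$ in $\Omega^2$, the sequence \eqref{e1} gives $\H^0(Y_{\ov K},Q_n)=0$ for all $n$. By Lemma \ref{stab}(ii), $\H^2(Y_{\ov K},\mu_p)$ has order at most $p$.

The Kummer sequence now shows that $\Br(Y_{\ov K})=0$, so the hyperplane class generates $\H^2(Y_{\ov K},\mu_n)$ for every $n$. Since $\bPic_{Y/K}[n]=0$, the Leray spectral sequence for flat cohomology shows that $\H^2(Y,\mu_n)$ is generated by this class and $\H^2(K,\mu_n)$.
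\end{proof}

Now let $d=2$. Choose general forms $h_i$ over $\ov\F_p$. The scheme $Y_{\f_0}$ is a union of planes. Its closed strata are the planes, lines and points given by $gh_i=0$ for $g\in A_i$, where the $A_i$ are non-empty and $\sum(|A_i|-1)$ is $0$, $1$ or $2$, respectively. By Lemma \ref{split} they avoid $\Phi$. Since $W$ generates $1$-jets outside $\Phi$, we can choose $\bar q_1,\dots,\bar q_r\in W\otimes\ov\F_p$ that do not vanish at the point strata and have only simple zeros on the lines. Let $\F_G$ be a finite field over which the $h_i$, the $\bar q_i$ and all these zeros are defined.

\begin{prop}\label{surf}
Let $\F_G\subset k_v$, and let $\epsilon$ be a uniformiser of $k_v$. Let $q_i$ be invariant forms with integral coefficients reducing to $\bar q_i$, and let $Y\subset\P_{k_v}$ be the surface $\Nm(h_i)=\epsilon q_i$, $1\leq i\leq r$. For every finite $K/k_v$, every element of $\Br(Y_K)[p^\infty]$ has constant evaluation on $Y(K)$.
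\end{prop}
\begin{proof}
Let $\O=\F[[t]]$ be the ring of integers of $K$, and let $e$ be the valuation of $\epsilon$ in $K$. We construct a model to which Proposition \ref{degen} applies.

The given equations define a scheme over $\O$. Since the $h_i$ are general, at each point of its special fibre this scheme is either smooth or \'etale over one of the following, of relative dimension two:
$$xy=t^e,\qquad xy=t^ez,\qquad xyz=t^e,\qquad xy=zw=t^e.$$
The last two types occur at the point strata. On a line with $|A_i|=2$, the second type occurs at the zeros of $\bar q_i$, and the first occurs at the remaining points. In particular, each line has an $\F$-point of the second type.

Near each point of the second type, blow up the ideal $(x,t^e)$. This is an isomorphism away from that point, so the blow-ups glue to a proper model $\Y'$. One chart is smooth over $\O$. The other has coordinates $x,u,z$ and equation $xu=t^e$. The exceptional curve is isomorphic to $\P^1_\F$, and is given in this chart by $t=x=z=0$.

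The model $\Y'$ is toroidal without self-intersection. Its polyhedral complex is the $2$-skeleton of a product of $r$ simplices, scaled by $e$. So each $2$-cell is $e$ times a standard lattice triangle or square, and each edge lies in a $2$-cell. Triangulate the $2$-cells using all their lattice points; the triangles are then unimodular. By \cite[Ch.~II and Ch.~IV, \S3]{KKMS}, this subdivision gives a proper strictly semistable model $\Y\to\Y'$. The components $D_m$ of $\Y_0$ correspond to the lattice points $m$, and the double curves to the edges of the triangulation. The open strata of $\Y_0$ are torsors under split tori over those of $\Y'_0$. Hence the components are rational and the double curves are isomorphic to $\P^1_\F$.

Let $(a_{mm'})$ be a balanced cocycle with values in $\Lambda$. On a fixed $2$-cell we can write $a_{mm'}=b(m')-b(m)$ for a function $b$ on the lattice points. Consider adjacent triangles $m_1m_2m_3$ and $m_1m_2m_4$ in this cell. The curve $\Gamma=D_{m_1}\cap D_{m_2}$ meets only the four components $D_{m_j}$, and $D_{m_4}\cdot\Gamma=1$. The cocycle being balanced, we have
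$$\sum_{j=1}^4(D_{m_j}\cdot\Gamma)\,b(m_j)=0.$$
Every affine function $\Z^2\to\Lambda$ satisfies the same relation, because for an affine function $\lambda\colon\Z^2\to\Z$ the divisor $\sum\lambda(m)D_m$ is the divisor of a monomial near $\Gamma$. So the affine function that agrees with $b$ at $m_1,m_2,m_3$ also agrees with it at $m_4$. It follows that $b$ is affine on the whole cell.

Each side of the cell corresponds to a line. Take an exceptional curve over a point of this line, and let $\Gamma$ be its strict transform in the relevant component of $\Y_0$. In the chart above, $\Y$ is given by the product of the $z$-line and the minimal resolution of $xu=t^e$. So $\Gamma$ lies in $D_m$ for an endpoint $m$ of the side. It meets exactly one other component, transversally and at one point, namely $D_{m'}$ for the next lattice point $m'$ on that side. Hence $a_{mm'}=0$. Thus the affine function $b$ is constant along each side, and so it is constant. All balanced cocycles therefore vanish, and Proposition \ref{degen} applies.
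\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $v\in S$, let $\U_v$ be the set of points of $\Pi(k_v)\setminus\Delta_1$ represented by tuples as in Lemma \ref{split} if $d\geq3$, or as in Proposition \ref{surf} if $d=2$. It is open and non-empty. The tuples in Proposition \ref{surf} also satisfy the hypothesis of Lemma \ref{split}, with $c=1$.

We claim that some $\f\in\Pi(k)$ lies in $\U_v$ for every place $v$. We use a line avoiding $\Delta_2$, a device familiar from strong approximation for complements of subsets of codimension two; compare \cite{CX}. By weak approximation, choose ${\bf a}\in\Pi(k)$ that lies in $\U_v$ for $v\in S$. Then ${\bf a}\notin\Delta_2$, so the set $T=\{v:{\bf a}\notin\U_v\}$ is finite by Lemma \ref{outside}. By Lemma \ref{codim}, the cone over $\Delta_2$ with vertex ${\bf a}$ is a proper closed subset of $\Pi_k$. Choose ${\bf b}\neq{\bf a}$ in $\Pi(k)$ outside this cone, lying in $\U_v$ for $v\in T$.

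The line $R$ through ${\bf a}$ and ${\bf b}$ misses $\Delta_2$, and so does its reduction at almost all places. Hence $R(k_v)\subset\U_v$ for almost all $v$. For every $v$, the open set $R(k_v)\cap\U_v$ contains ${\bf a}$ or ${\bf b}$. Weak approximation on $R$ now proves the claim.

Put $Y=Y_\f$ and $X=Y/G$. Since $\f\notin\Delta_1$, the variety $Y$ is a smooth complete intersection of dimension $d$ with a free action of $G$. So $X$ is smooth, projective and geometrically integral. We have $\bPic^\tau_{Y/k}=0$ by \cite{Del}, and the kernel of $\bPic_{X/k}\to\bPic_{Y/k}$ is $G^\vee$ by descent. Thus $\bPic^\tau_{X/k}\cong G^\vee$.

Let $v\notin S$. Over some finite $K/k_v$, the class $[Y]\in\H^1(X_K,G)$ takes different values at two $K$-points $x_0$ and $x$. Lemma \ref{local}, applied to $[Y]-[Y](x_0)$, shows that $v\in\Sigma_\ell(X)$.

Let $v\in S$, let $K/k_v$ be finite, and let $\cA\in\Br(X_K)$, of $p$-power order if $d=2$. The pullback of $\cA$ has constant evaluation on $Y(K)$, by Lemma \ref{ci} or Proposition \ref{surf}. The map $Y(K)\to X(K)$ is surjective by Lemma \ref{split}, so $\cA$ has constant evaluation on $X(K)$. Hence $\Sigma_\ell(X)$ is the complement of $S$, and the last assertion of the theorem holds.

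In all cases we have shown that $\Sigma_p(X)$ omits the places of $S$. So $U_X=0$ by Theorem \ref{A}(i).
\end{proof}

\end{document}
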